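# The Equational Theory of Relational Kleene Algebra with Graph Loop is Finitely Axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the axioms of Kleene algebra, together with six equations, are complete for binary relations with the *graph loop* operator, which intersects a relation with the identity. This settles a problem left open by Nakamura, who proved the theory PSPACE-complete. We also give finite complete axiomatizations for the extensions with tests, converse, and top, and with nominals in the presence of top. One further rule gives a complete proof system for the containment of unions of conjunctive nested two-way regular path queries. In contrast, no finite set of equations alone is complete for graph loop.

The main tool is a *saturation theorem*: whatever a two-way automaton can learn at the vertices of a regular family of paths or cycles can be recorded at those vertices by a finite derivation.

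## 1 Introduction

*Relational Kleene algebra* (RKA) is the algebra of binary relations with the empty relation ($0$), the identity ($1$), union ($+$), composition, and reflexive transitive closure ($^*$). Its equational theory has no finite equational basis [9], but it is axiomatized by Kozen's finitely many equations and implications [15]. This completeness theorem has been extended to tests [16], converse [4, 14, 23], and top [24].

For intersection, Doumane and Pous proved completeness when the identity is removed from the signature [12]. They also showed that composition, intersection, and identity have no finite equational basis, even without star [13]. The simplest operator that combines intersection with the identity is the *graph loop* [11]:
$$R^\circ := R\cap 1 .$$
We call RKA with this operator *loop-RKA*, and its extension with tests *loop-RKAT*. (The operator is written $R^{\circlearrowleft}$ in [19].) With top, it defines domain and range as $(x\top)^\circ$ and $(\top x)^\circ$. With converse, it defines them as $(xx^\smile)^\circ$ and $(x^\smile x)^\circ$, and so it expresses the nested regular expressions used in graph databases [21].

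Nakamura [19] recently showed that the equational theory of loop-RKA is PSPACE-complete, also with top, tests, converse, and nominals. Whether loop-RKA or loop-RKAT is finitely axiomatizable was left open [19, §1].

**Contributions.** We answer this question affirmatively. Writing $x\le y$ for $x+y=y$, consider the following equations:

$$
\begin{aligned}
&\text{(L1)}\quad 1^\circ=1, &&\text{(L2)}\quad (x+y)^\circ=x^\circ+y^\circ,\\
&\text{(L3)}\quad x^\circ\le 1, &&\text{(L4)}\quad x^\circ\le x,\\
&\text{(L5)}\quad (x^\circ y z^\circ)^\circ=x^\circ y^\circ z^\circ,\qquad
&&\text{(L6)}\quad (xy^*z)^\circ\le x\sigma(y\sigma)^*z,\quad\text{where }\sigma=(y^*zxy^*)^\circ .
\end{aligned}
$$

We call (L6) the *rotation axiom*. It says that a cycle can be read starting from any of the vertices that the iteration passes through.

**Theorem 1.** *The axioms of Kleene algebra together with (L1)–(L6) are sound and complete for the equational theory of loop-RKA.*

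The result extends to the whole language considered in [19]. The finite axiom sets $\mathsf{Ax}_S$ are given in §3.

**Theorem 2.** *Let $S\subseteq\{\text{top},\text{tests},\text{converse},\text{nominals}\}$, where $S$ contains top if it contains nominals. Then $\mathsf{Ax}_S$ is sound and complete for the equational theory of loop-RKA extended with $S$. It is also complete for implications of the form $r=0\to s=t$.*

**Corollary 3.** *Adding one rule for the existential quantifier to these axioms gives a sound and complete proof system for the containment of unions of conjunctive nested two-way regular path queries.*

The question also has a purely equational reading, which we settle as follows.

**Theorem 4.**
1. *The identities of regular languages together with (L1)–(L6) form an equational basis for loop-RKA. Adding the Boolean algebra equations for tests gives one for loop-RKAT.*
2. *Neither theory has a finite equational basis, even if top or converse or both are added.*

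The difficulty in proving $s\le t$ is that a loop in $t$ may hold at a vertex only because that vertex lies on a long cycle described by $s$. An induction along the cycle would have to remember that the path is eventually closed. Without intersection we cannot state this invariant directly, and without negation we cannot distinguish cases on whether the loop holds.

Instead, we use (L6) to record the information at all vertices that share a state of a finite automaton, one state at a time. A fixed number of such passes records every closed run of a two-way automaton, however often the run winds around the cycle (Theorem 9). We repeat this once for each nesting level of $t$, inside an induction on $s$.

**Related and future work.** Sedlár [26] proved completeness for Kleene algebras with antidomain, an operator that cannot detect cycles. Nakamura [20] axiomatized a dynamic logic with graph loop over finite linear orders, where $(x^+)^\circ=x^\circ$ holds and no proper cycles occur. See [22] for the general axiomatization problem for positive relational calculi, and [7, 3] for conjunctive path queries.

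Several of our ingredients are standard:

- graphs of terms [1, 5, 18];
- automata with loop tests, of which we use a stratified two-way variant [19];
- Shepherdson's summaries of two-way runs [27] and Schützenberger's bimachines [25];
- the elimination of hypotheses $r=0$ [8, 16].

Finite monoids were used in a completeness proof for top in [24]. The proof of Theorem 4(2) adapts Conway's models [9]; see [10] for converse without graph loop.

We leave open whether nominals can be axiomatized without top, and how short the derivations can be made.

**Organization.** In §2, we recall facts on Kleene algebra. In §3, we give the axioms. In §4, we associate an automaton with the right-hand side of an inequation. In §5, we prove the saturation theorem, and in §6 we derive Theorem 1. In §7, we prove Theorem 2, Corollary 3, and Theorem 4(1). In §8, we prove Theorem 4(2).

## 2 Preliminaries

We write composition, both of relations and in algebras, by juxtaposition.

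A *Kleene algebra* is an idempotent semiring with an operator $^*$ satisfying
$$1+xx^*\le x^*,\qquad 1+x^*x\le x^*,\qquad xy\le y\to x^*y\le y,\qquad yx\le y\to yx^*\le y .$$
The two implications are the *induction rules*. A *regular algebra* is an algebra of the same signature that satisfies every equation between regular expressions denoting the same language. We use two results of Kozen [15]: every Kleene algebra is a regular algebra, and the square matrices of a given dimension over a Kleene algebra form a Kleene algebra.

Let $K$ be a regular algebra, $\Gamma$ a finite alphabet, and $g\colon\Gamma\to K$ a map. Every regular language $L\subseteq\Gamma^*$ has a *value* $g(L)\in K$, obtained by evaluating any regular expression for $L$. We use the following facts without mention.

- The map $L\mapsto g(L)$ is a homomorphism. In particular, it is monotone.
- The value is monotone in $g$. (For star, use the regular identity $x^*\le(x+y)^*$.)
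- If each $\gamma$ is replaced in $L$ by a regular language $L_\gamma$, the value of the result is the value of $L$ under $\gamma\mapsto g(L_\gamma)$.

## 3 Axioms for Loop-RKA

**Syntax.** Terms are generated from variables $x$ by
$$s,t,u ::= x\mid 0\mid 1\mid s+t\mid st\mid t^*\mid t^\circ .$$
Depending on $S$, we add the constant $\top$, the operator $t^\smile$, a sort of tests $b$ closed under the Boolean operations, and a sort of nominals $l$.

**Semantics.** A *structure* $M$ is a non-empty set with a binary relation for each variable, a subset of the identity for each atomic test, and a relation $\{(v,v)\}$ for each nominal. The relation $[\![t]\!]^M$ is defined as usual. Here $\top$ is the full relation, and the complement $\bar b$ of a test is taken within the identity. An equation or implication is *valid* if it holds in every structure. Terms without tests are preserved by homomorphisms of structures.

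**Axioms.** The set $\mathsf{Ax}_S$ consists of the axioms of Kleene algebra, (L1)–(L6), and the following axioms for each member of $S$.

| | Axioms |
|---|---|
| converse | $(x+y)^\smile=x^\smile+y^\smile$, $\ (xy)^\smile=y^\smile x^\smile$, $\ (x^*)^\smile=(x^\smile)^*$, $\ x^{\smile\smile}=x$, $\ (x^\circ)^\smile=x^\circ$, $\ x\le(xx^\smile)^\circ x$ |
| top | $x\le\top$, $\ x\le(x\top)^\circ x$, $\ x\le x(\top x)^\circ$ |
| tests | the tests form a Boolean algebra under $+$, composition, complement, $0$, and $1$ |
| nominals | $l^\circ=l$, $\ l\top l\le 1$, $\ 1\le\top l\top$ |

All these axioms are valid. For (L6), suppose that $v\,x\,v_0\,y\,v_1\cdots y\,v_m\,z\,v$. Reading this cycle from $v_i$ shows that $(v_i,v_i)\in\sigma$ for every $i$. Hence $(v,v)\in x\sigma(y\sigma)^*z$. The other axioms are immediate.

By the completeness of (quasi-)equational logic, it therefore remains to show that valid statements hold in every algebra satisfying the axioms.

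**Guards.** In a regular algebra satisfying (L1)–(L6), we call $\tau$ a *guard* if $\tau^\circ=\tau$. Note that $^\circ$ is monotone by (L2).

**Proposition 5.** *Every $x^\circ$ is a guard. The guards form a meet-semilattice whose meet is composition and whose greatest element is $1$. For a guard $\tau$, we have $\tau\le x$ iff $\tau\le x^\circ$.*

*Proof.* By (L5) and (L1), we have $x^{\circ\circ}=x^\circ$, and products of guards are guards. Taking $(x,y,z)=(\tau,0,1)$ in (L6) gives $\tau\le\tau\tau$. By (L3), $\sigma\tau$ is below both guards $\sigma$ and $\tau$. Any guard $\theta$ below both satisfies $\theta\le\theta\theta\le\sigma\tau$, so $\sigma\tau$ is their meet. The last claim follows from monotonicity and (L4). ∎

**Example 6.** The law $(x^+)^\circ\le(xx)^+$, where $x^+=xx^*$, is singled out in [19]. To derive it, write $x^+=(xx)^++x(xx)^*$ and apply (L2). The first summand is handled by (L4). The second is a guard $\tau$, and $\tau=\tau\tau\le x(xx)^*x(xx)^*=(xx)^+$.

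**Graphs of terms.** From here to the end of §6, let $S\subseteq\{\text{top},\text{converse}\}$. The axioms make converse an order-preserving involution that reverses products, so it fixes $0$, $1$, and $\top$. Hence every term is provably equal to a *normal* one, in which converse is applied only to variables.

Fix a finite set of variables. The set $A$ of *letters* consists of these variables, their converses if converse is in $S$, and $\top$ if top is in $S$. We identify $x^{\smile\smile}$ with $x$.

A *graph* is a finite, weakly connected, directed multigraph with $A$-labelled edges and two *ports*, its source and its target. It is *closed* if the ports coincide, and this vertex is then its *root*. We write $G^\circ$ for $G$ with its ports identified. We view a graph as a structure in which $x$ holds along the $x$-edges and against the $x^\smile$-edges.

The set $\mathcal G(u)$ of graphs of a normal term $u$ is defined as follows.

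- $\mathcal G(a)$ consists of a single $a$-edge from the source to the target, $\mathcal G(1)$ consists of a single vertex, and $\mathcal G(0)=\emptyset$.
- Sum, composition, and star are interpreted by union, series composition, and iterated series composition.
- $\mathcal G(u^\circ)=\{G^\circ\mid G\in\mathcal G(u)\}$.

By induction on $u$, every $G\in\mathcal G(u)$ has the following properties:

- **(G1)** $u$ holds between the ports of $G$.
- **(G2)** Every vertex of $G$ lies on a directed walk from the source to the target.

## 4 Automata for the Right-Hand Side

Throughout §§4–6, we fix a normal term $t$, an algebra $K$ satisfying $\mathsf{Ax}_S$, and a valuation $h$ in $K$. If $S=\emptyset$, we assume only that $K$ is a regular algebra satisfying (L1)–(L6).

The *depth* of a term is the nesting depth of $^\circ$ in it. Let $d$ be the depth of $t$, and let $\Lambda$ be the set of subterms of $t$ of the form $u^\circ$.

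Let $u$ be $t$ or a term with $u^\circ\in\Lambda$. Reading its maximal loop subterms as symbols makes $u$ a regular expression over $A\cup\Lambda$. Choose a nondeterministic automaton for this expression, with $\varepsilon$-transitions, one initial state $\mathrm{in}_u$, and one final state $\mathrm{out}_u$. Replace each $\top$-transition from $p$ to $q$ by a new state, called a *hub*, with an $\varepsilon$-transition from $p$, a $\top$-transition to itself, and an $\varepsilon$-transition to $q$.

Let $Q$ be the state set of the disjoint union of these automata. Let $L_{pq}$ be the language read from $p$ to $q$, and put $e_{pq}:=h(L_{pq})$. Then
$$1\le e_{pp},\qquad e_{pp'}e_{p'q}\le e_{pq},\qquad e_{\mathrm{in}_u\mathrm{out}_u}=h(u),$$
where the last equation uses $\top^*=\top$. For $x\in K$ and $X\subseteq Q^2$, define
$$\delta(x):=\{(p,q)\mid x\le e_{pq}\},\qquad [X]:=\prod_{(p,q)\in X}e_{pq}^\circ .$$
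The map $\delta$ is antitone and satisfies $\delta(x)\delta(y)\subseteq\delta(xy)$. By Proposition 5, for every guard $\tau$,
$$\delta(\tau)\text{ is reflexive and transitive},\qquad\text{and}\qquad \tau\le[X]\iff X\subseteq\delta(\tau). \tag{1}$$

**Lemma 7.** *Let $g\colon\Gamma\to K$, and let $L\subseteq\Gamma^*$ be regular. If $(p,q)\in\delta(g(\gamma_1))\cdots\delta(g(\gamma_m))$ for every word $\gamma_1\cdots\gamma_m\in L$, then $g(L)\le e_{pq}$.*

*Proof.* Let $P$ be the regular language over $Q^2$ of all words $(p_0,p_1)(p_1,p_2)\cdots(p_{m-1},p_m)$ with $m\ge0$, $p_0=p$, and $p_m=q$. Replacing each symbol $(p',q')$ by $\{\gamma\mid g(\gamma)\le e_{p'q'}\}$ turns $P$ into a superset of $L$. Thus $g(L)$ is at most the value of $P$ under $(p',q')\mapsto e_{p'q'}$. Replacing $(p',q')$ by $L_{p'q'}$ turns $P$ into a subset of $L_{pq}$, so this value is at most $e_{pq}$. ∎

**Backward steps.** If converse is in $S$, put $x^\dagger:=x^\smile$. If $S=\{\text{top}\}$, put $x^\dagger:=\top$. In both cases, for every guard $\sigma$,
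$$\sigma x\le\sigma x(x^\dagger\sigma x)^\circ,\qquad x\sigma\le(x\sigma x^\dagger)^\circ x\sigma . \tag{2}$$
For top, these are instances of the axioms. For converse, use $\sigma^\smile\sigma=\sigma$ with the axiom $y\le(yy^\smile)^\circ y$ and its mirror image $y\le y(y^\smile y)^\circ$. The mirror image follows by applying converse to the axiom for $y^\smile$.

For a letter $a$, put $F(a):=\delta(h(a))$ and $B(a):=\delta(h(a)^\dagger)$. If $S=\emptyset$, put $B(a):=\emptyset$.

**Runs on graphs.** A *run* on a graph $G$ is a finite sequence of moves between configurations $(p,v)$, where $p\in Q$ and $v$ is a vertex. There are three kinds of moves from state $p$ to state $q$.

- A *stationary* move at $v$ uses an $\varepsilon$-transition, or a transition labelled $u^\circ$ such that $(v,v)\in[\![u]\!]^G$.
- A *forward* move follows an $a$-edge. It uses an $a$-transition, or else $p=q$ is a hub.
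- A *backward* move goes against an $a$-edge. It uses an $a^\smile$-transition, or else $p=q$ is a hub.

The *rank* of a run is the greatest depth of a symbol of $\Lambda$ used in it, or $0$ if none is used. Put
$$\theta^G_k(v):=\big[\{(p,q)\mid\text{some run on $G$ of rank $<k$ leads from $(p,v)$ to $(q,v)$}\}\big].$$
In particular, $\theta^G_0(v)=1$.

**Lemma 8.**
1. *Let $u=t$ or $u^\circ\in\Lambda$. If $(v,v')\in[\![u]\!]^G$, there is a run from $(\mathrm{in}_u,v)$ to $(\mathrm{out}_u,v')$ whose rank is at most the depth of $u$.*
2. *A stationary move of rank at most $k$ from $(p,v)$ to $(q,v)$ satisfies $\theta_k^G(v)\le e_{pq}$.*
3. *A forward (resp. backward) move from $p$ to $q$ over an $a$-edge satisfies $(p,q)\in F(a)$ (resp. $(p,q)\in B(a)$).*

*Proof.* For the first claim, follow a word of the regular expression $u$ that holds between $v$ and $v'$. A symbol $\top$ is simulated by a walk in a hub, since $G$ is connected.

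The second claim is clear for an $\varepsilon$-transition. For a transition labelled $u^\circ$, the term $u$ has depth less than $k$. The first claim then gives $\theta_k^G(v)\le e_{\mathrm{in}_u\mathrm{out}_u}^\circ=h(u^\circ)\le e_{pq}$.

The third claim holds because the value of a transition label is at most $e_{pq}$, and $e_{pp}=\top$ for a hub $p$. ∎

## 5 Saturation Theorem

Let $T$ be a finite set of guards that is closed under products and contains $1$ and all $e_{pq}^\circ$. A *guarded string* is a word
$$w=\tau_0a_1\tau_1\cdots a_n\tau_n\qquad(n\ge0,\ \tau_i\in T,\ a_i\in A).$$
Its *positions* are $0,\dots,n$, and its *ends* are $0$ and $n$. We write $w[i,j]:=\tau_ia_{i+1}\cdots a_j\tau_j$. We factor $w=w_{\le i}w_{>i}$, where $w_{\le i}=w[0,i]$.

We put $h(\tau):=\tau$ and $F(\tau):=B(\tau):=\delta(\tau)$. We extend $F$ and $B$ to all words over $A\cup T$ by $F(ww')=F(w)F(w')$ and $B(ww')=B(w')B(w)$, sending the empty word to the identity.

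We say that $w$ *records* $(p,q)$ at $i$ if $\tau_i\le e_{pq}$. By (1), the pairs recorded at a position form a reflexive and transitive relation. A *run* on $w$ consists of moves of the following forms:

- $(p,i)\to(q,i)$, if $w$ records $(p,q)$ at $i$;
- $(p,i-1)\to(q,i)$, if $(p,q)\in F(a_i)$;
- $(p,i)\to(q,i-1)$, if $(p,q)\in B(a_i)$.

A *cyclic run* may also *jump* between $(p,0)$ and $(p,n)$ in either direction. It may use moves of the third form only if converse is in $S$.

An *annotation* $\varphi$ assigns a guard $\varphi(w,i)\in T$ to each position of each guarded string. We require that $\varphi(w,i)$ depends only on $(\mu(w_{\le i}),\mu(w_{>i}))$, for some morphism $\mu$ from $(A\cup T)^*$ to a finite monoid. *Applying* $\varphi$ to $w$ replaces each $\tau_i$ by $\tau_i\varphi(w,i)$. We denote the result by $w^\varphi$.

The map $w\mapsto w^\varphi$ is computed by a finite transducer, so images and preimages of regular sets are regular. It only lowers guards, so it preserves recorded pairs, runs, and cyclic runs.

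**Theorem 9 (Saturation theorem).** *There are maps $\mathrm{Path}$ and $\mathrm{Cyc}$ on guarded strings, each applying a finite sequence of annotations, with the following properties.*

- *(a) For every regular set $L$ of guarded strings, $h(L)\le h(\mathrm{Path}(L))$ and $h(L)^\circ\le h(\mathrm{Cyc}(L))^\circ$.*
- *(b) Suppose that $w$ has a run from $(p,i)$ to $(q,j)$, and let $w'=\mathrm{Path}(w)$. If $i\le j$, then $(p,q)\in F(w'[i,j])$. If $j\le i$, then $(p,q)\in B(w'[j,i])$. In particular, if $i=j$, then $w'$ records $(p,q)$ at $i$.*
- *(c) If $w$ has a cyclic run from $(p,i)$ to $(q,i)$, then $\mathrm{Cyc}(w)$ records $(p,q)$ at $i$.*

The rest of this section proves the theorem. We use the following representation of regular sets.

A *presentation* of $L$ is a finite automaton over $A$ whose states, called *nodes*, carry guards $\tau_c\in T$. We require that $L$ is the set of strings $\tau_{c_0}a_1\tau_{c_1}\cdots a_n\tau_{c_n}$ read along accepting paths, and that every node lies on an accepting path.

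Given $\mu$, every regular set $L$ of guarded strings has a presentation in which the node $c_i$ determines $(\mu(w_{\le i}),\mu(w_{>i}))$. To obtain it, let a node store the guard, the state of a deterministic automaton for $L$, and both monoid elements. The first element is computed from left to right. The second is guessed, checked across each transition, and required to be the unit at final nodes. Then delete the useless nodes.

In such a presentation, an annotation based on $\mu$ has a single value $\varphi_c$ at each node $c$. Replacing every $\tau_c$ by $\tau_c\varphi_c$ gives a presentation of $L^\varphi$.

### 5.1 Paths

If $S=\emptyset$, let $\mathrm{Path}$ be the identity. Otherwise, define relations on $Q$ by
$$
\begin{aligned}
X_0&:=\delta(\tau_0), & X_i&:=\big(\delta(\tau_i)\cup B(a_i)X_{i-1}F(a_i)\big)^*,\\
Y_n&:=\delta(\tau_n), & Y_{i-1}&:=\big(\delta(\tau_{i-1})\cup F(a_i)Y_iB(a_i)\big)^* .
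\end{aligned}
$$
These relations are computed by finite automata reading $w$ from the left and from the right, respectively. Hence $\varphi(w,i):=[X_i]$ and $\psi(w,i):=[Y_i]$ are annotations. Put $\mathrm{Path}(w):=(w^\varphi)^\psi$.

**Lemma 10.** *$h(L)\le h(\mathrm{Path}(L))$ for every regular set $L$ of guarded strings.*

*Proof.* We may assume $S\neq\emptyset$. We prove $h(L)\le h(L^\varphi)$. The argument for $\psi$ is the mirror image, using the second law in (2).

By (1), we have $\tau_0\le[X_0]$. For $i\ge1$, put
$$\sigma:=\tau_{i-1}[X_{i-1}],\qquad x:=h(a_i),\qquad \sigma':=(x^\dagger\sigma x)^\circ\tau_i .$$
The relation $\delta(\sigma')$ contains both $\delta(\tau_i)$ and $B(a_i)X_{i-1}F(a_i)$. Thus $\sigma'\le\tau_i[X_i]$ by (1). With (2), we obtain
$$\tau_{i-1}[X_{i-1}]\,h(a_i)\,\tau_i\ \le\ \tau_{i-1}[X_{i-1}]\,h(a_i)\,\tau_i[X_i]. \tag{3}$$

Take a presentation of $L$ in which $\varphi_c$ is defined. Let $M$ be its transition matrix evaluated in $K$, and let $\mathbf i$ and $\mathbf f$ be its initial and final vectors. Let $D$ and $E$ be the diagonal matrices with entries $\tau_c$ and $\tau_c\varphi_c$, respectively.

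Every initial node begins an accepting path, so $\mathbf iD=\mathbf iE$. Every transition lies on an accepting path, so (3) gives $EMD\le EME$. Hence the matrix $Z:=(EM)^*E=E(ME)^*$ satisfies $ZMD\le Z$. The induction rule for matrices gives $Z(MD)^*\le Z$. Since $E\le Z$, we conclude that
$$h(L)=\mathbf iD(MD)^*\mathbf f=\mathbf iE(MD)^*\mathbf f\le\mathbf iZ\mathbf f=h(L^\varphi).\qquad ∎$$

Apart from Kozen's theorem, this is our only use of the induction rules, and it does not occur when $S=\emptyset$.

*Proof of Theorem 9(b).* First let $i=j$. If $S=\emptyset$, the run never leaves $i$, and the claim follows by transitivity.

Otherwise, by induction on $i$, the relation $X_i$ contains $(p,q)$ whenever a run leads from $(p,i)$ to $(q,i)$ within the positions $\le i$. The same holds for $Y_i$ and the positions $\ge i$. Every run from $i$ to $i$ is a concatenation of runs of these two kinds. Applying $\varphi$ records the first kind, and applying $\psi$ records the second. So $w'$ records $(p,q)$ by transitivity.

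If $i<j$, cut the run at its last visits to $i,i+1,\dots,j-1$. It then alternates between runs that return to their starting position and single forward moves. The former are recorded in $w'$, so $(p,q)\in F(w'[i,j])$. The case $j<i$ is symmetric. ∎

### 5.2 Cycles

We use two more annotations. The map $\mathrm{Merge}$ replaces both end guards by $\tau_0\tau_n$. The map $\mathrm{Rot}$ applies the annotation
$$\chi(w,i):=\big[F(w_{>i}w_{\le i})\cup B(w_{>i}w_{\le i})\big],$$
where the $B$-part is omitted unless converse is in $S$.

**Lemma 11.** *For every regular set $L$ of guarded strings, $h(L)^\circ\le h(\mathrm{Merge}(L))^\circ$ and $h(L)^\circ\le h(\mathrm{Rot}(L))^\circ$.*

*Proof.* **(Merge)** By (L2), we may assume that all strings of $L$ have the same first guard $\sigma$ and the same last guard $\tau$. Then $h(L)=\sigma h(L)\tau$ and $h(\mathrm{Merge}(L))=\tau h(L)\sigma$. By (L5) and the commutativity of guards,
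$$h(L)^\circ=\sigma h(L)^\circ\tau=\tau h(L)^\circ\sigma=h(\mathrm{Merge}(L))^\circ .$$

**(Rot)** Take a presentation of $L$ whose nodes determine the values of $F$ and $B$ on $w_{\le i}$ and on $w_{>i}$. For a node $c$, let $\mathrm{Pre}_c$ and $\mathrm{Suf}_c$ be the regular sets of the words $w_{\le i}$ and $w_{>i}$ that arise from accepting paths with $c_i=c$. Put $\kappa:=h(\mathrm{Suf}_c\mathrm{Pre}_c)$.

All words in $\mathrm{Suf}_c\mathrm{Pre}_c$ have the same $F$-value. By Lemma 7, $\kappa\le e_{pq}$ for each pair $(p,q)$ in this value. If converse is in $S$, we also apply Lemma 7 to the reversed language and the map $\gamma\mapsto h(\gamma)^\smile$. This gives $\kappa^\smile\le e_{pq}$ for each pair in the common $B$-value. We have $\kappa^\circ\le\kappa$ and, with converse, $\kappa^\circ=(\kappa^\circ)^\smile\le\kappa^\smile$. Therefore
$$h(\mathrm{Suf}_c\mathrm{Pre}_c)^\circ\le\chi_c. \tag{4}$$

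We now replace $\tau_c$ by $\tau_c\chi_c$ for one node $c$ at a time. In the current presentation, split the accepting paths at their visits to $c$. Its value then has the form $x_0+xy^*z$, where

- $x_0$ is the value of the accepting paths that avoid $c$;
- $x$ is the value of the paths from an initial node to their first visit to $c$, including the guard at $c$;
- $y$ is the value of the paths from $c$ to their next visit to $c$, excluding the first guard and including the last;
- $z$ is the value of the paths from $c$ to a final node that do not return to $c$, excluding the first guard.

After the replacement, the value is $x_0+x\chi_c(y\chi_c)^*z$.

Earlier replacements have only lowered guards, so $xy^*\le h(\mathrm{Pre}_c)$ and $y^*z\le h(\mathrm{Suf}_c)$. By (4), we have $(y^*zxy^*)^\circ\le\chi_c$. The rotation axiom thus gives
$$(xy^*z)^\circ\le x\chi_c(y\chi_c)^*z .$$
By Proposition 5 and (L2), it follows that
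$$(x_0+xy^*z)^\circ\le\big(x_0+x\chi_c(y\chi_c)^*z\big)^\circ .$$
Once every node has been treated, we have a presentation of $\mathrm{Rot}(L)$. ∎

Define
$$\mathrm{Cyc}(w):=\mathrm{Rot}(\mathrm{Path}(\tilde w)),\qquad\text{where }\tilde w:=\mathrm{Merge}(\mathrm{Rot}(\mathrm{Path}(w))).$$
Lemmas 10 and 11 give Theorem 9(a).

*Proof of Theorem 9(c).* If $n=0$, the claim follows from (b). Let $n>0$. We first make an observation about any guarded string $w$.

> $(\ast)$ Suppose that $w$ has runs from $(p,i)$ to $(p',n)$ and from $(p',0)$ to $(q,i)$. Then $\mathrm{Rot}(\mathrm{Path}(w))$ records $(p,q)$ at $i$. If converse is in $S$, the same holds with $0$ and $n$ exchanged.

Indeed, let $w'=\mathrm{Path}(w)$, with $i$-th guard $\tau_i'$. By (b), the pair $(p,q)$ belongs to $\delta(\tau'_i)F(w'_{>i}w'_{\le i})$ in the first case, and to $B(w'_{>i}w'_{\le i})\delta(\tau_i')$ in the second. In both cases it is recorded after applying $\mathrm{Rot}$, by transitivity.

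Next, consider a cyclic run on $w$ from an end to an end. Cutting at the jumps gives ordinary runs between ends. The state pair of each such run is recorded at an end of $\mathrm{Rot}(\mathrm{Path}(w))$:

- for a run from an end to the same end, by (b);
- for a run from $0$ to $n$, by $(\ast)$ with $i=0$ and an empty second run;
- for a run from $n$ to $0$, which can occur only if converse is in $S$, by the second case of $(\ast)$ with $i=n$.

Hence $\tilde w$ records the state pair of the whole cyclic run at both ends.

Finally, consider a cyclic run from $(p,i)$ to $(q,i)$. If it has no jump, (b) applies. Otherwise, cut it just before its first jump and just after its last jump. The middle part leads from an end $j$ to an end $j'$, so its state pair is recorded in $\tilde w$ at $j$. Thus, for some state $p'$, the string $\tilde w$ has runs from $(p,i)$ to $(p',j)$ and from $(p',j')$ to $(q,i)$.

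If $j=j'$, apply (b) to $\tilde w$. If $j\ne j'$, apply $(\ast)$ to $\tilde w$. Here the case $(j,j')=(0,n)$ requires a backward move, since $n>0$, so it arises only if converse is in $S$. ∎

## 6 Completeness

We now pass from guarded strings to graphs with nested cycles. The idea is to replace each closed subgraph by a guard that accounts for it in every context.

A closed graph $G$ *hangs at* $v$ in $H$ if $H$ is obtained from $G$ and a disjoint graph by identifying the root of $G$ with a vertex $v$ of that graph.

**Definition 12.** A guard $\tau$ *summarizes* a closed graph $G$ if the following holds whenever $G$ hangs at $v$ in a graph $H$ and $0\le k\le d$. If a run on $H$ of rank at most $k$ leads from $(p,v)$ to $(q,v)$ and traverses only edges of $G$, then
$$\tau\,\theta_k^H(v)\le e_{pq}.$$

The stationary moves of this run are evaluated in $H$, so they may depend on the context of $G$. The factor $\theta_k^H(v)$ accounts for this dependence. If $\tau$ summarizes $G$, then so does every smaller guard.

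A graph *fits* the guarded string $\tau_0a_1\cdots a_n\tau_n$ if it is built as follows. Take a path $v_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}v_n$ of distinct vertices from the source to the target, called the *spine*. Then hang at each $v_i$ finitely many closed graphs, each summarized by $\tau_i$.

For $\theta\in T$, let $\theta\cdot w$ denote $w$ with its first guard multiplied by $\theta$.

**Lemma 13.** *Let $G$ fit $w$.*

- *(i) If a run on $G$ leads from $(p,v_0)$ to $(q,v_n)$, then $(p,q)\in F(\mathrm{Path}^{d+1}(w))$.*
- *(ii) Let $G^\circ$ hang at $v$ in $H$, and let $0\le k\le d$. Suppose that a run on $H$ of rank at most $k$ leads from $(p,v)$ to $(q,v)$ and traverses only edges of $G^\circ$. Then $\mathrm{Cyc}^{d+1}(\theta^H_k(v)\cdot w)$ records $(p,q)$ at $0$.*

*Proof.* We treat both cases together.

- In case (i), put $H:=G$, $k:=d$, $w^0:=w$, and $w^{j+1}:=\mathrm{Path}(w^j)$.
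- In case (ii), put $w^0:=\theta_k^H(v)\cdot w$ and $w^{j+1}:=\mathrm{Cyc}(w^j)$. Here $v_0=v_n=v$, and runs on strings are understood to be cyclic.

Let $\tau_i^j$ be the $i$-th guard of $w^j$. We prove two statements for $0\le j\le k$.

- $(\mathrm I_j)$ We have $\tau_i^j\le\theta_j^H(v_i)$ for all $i$.
- $(\mathrm{II}_j)$ Every run on $H$ of rank at most $j$ from $(p',v_i)$ to $(q',v_{i'})$ yields a run on $w^j$ from $(p',i)$ to $(q',i')$. In case (ii) with $j=k$, we claim this only for runs that traverse only edges of $G^\circ$.

Statement $(\mathrm I_0)$ holds since $\theta_0^H(v_i)=1$.

**From $(\mathrm I_j)$ to $(\mathrm{II}_j)$.** Cut the run at every visit to the spine. We simulate each segment separately. In case (ii), we insert jumps as needed to choose between the positions $0$ and $n$. There are four kinds of segments.

1. *A stationary move at $v_i$.* Its state pair is recorded in $w^j$ at $i$, by $(\mathrm I_j)$ and Lemma 8(2).
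2. *An excursion into one of the closed graphs hung at $v_i$.* That graph hangs at $v_i$ in $H$ and is summarized by $\tau_i$. Since $\tau_i^j\le\tau_i\theta_j^H(v_i)$, the state pair is recorded at $i$.
3. *An excursion outside $G^\circ$, in case (ii).* Then $j<k$, and the excursion is a run of rank less than $k$ from $v$ to $v$. Since $\tau_0^j\le\theta_k^H(v)$, its state pair is recorded at $0$.
4. *A move over an edge of the spine.* By Lemma 8(3), this is also a move on the string, with one exception: a backward move in case (ii) when converse is not in $S$. Such a move is made in a hub $p''$, and $(p'',p'')\in F(a)$ for every letter $a$. We therefore replace it by forward moves around the cycle.

**From $(\mathrm{II}_j)$ to $(\mathrm I_{j+1})$, for $j<k$.** Every run of rank at most $j$ from $v_i$ to $v_i$ yields a run on $w^j$ from $i$ to $i$. By Theorem 9, its state pair is recorded in $w^{j+1}$ at $i$. Now (1) gives $(\mathrm I_{j+1})$.

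Finally, apply $(\mathrm{II}_k)$ to the given run, and then apply Theorem 9(b) or (c) to $w^k$. This proves (i). For (ii), it shows that $w^{k+1}$ records $(p,q)$ at $0$, and hence so does $w^{d+1}$. ∎

**Lemma 14.** *Let $u$ be a normal term.*

- *(i) There are a set $T$ as in §5 and a regular set $L$ of guarded strings such that $h(u)\le h(L)$ and, for each $w\in L$, some graph in $\mathcal G(u)$ fits $w$.*
- *(ii) There are finitely many guards $\sigma_1,\dots,\sigma_m$ such that $h(u^\circ)\le\sigma_1+\dots+\sigma_m$ and each $\sigma_i$ summarizes some graph in $\mathcal G(u^\circ)$.*

*Proof.* We use induction on the depth of $u$.

**(i)** By the induction hypothesis, (ii) supplies guards for each maximal loop subterm of $u$. Let $R$ be the disjoint union of these finite families. For each member of $R$, choose a graph of the corresponding subterm that it summarizes. Let $T$ be generated under products by $1$, the $e_{pq}^\circ$, and the guards in $R$. It is finite by Proposition 5.

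Replace each maximal loop subterm of $u$ by the sum of its guards. This gives a regular language $L_0$ over $A\cup R$ with $h(u)\le h(L_0)$. Each word of $L_0$ has the form $\beta_0a_1\beta_1\cdots a_n\beta_n$ with $\beta_i\in R^*$. Hanging the chosen graphs along the path $a_1\cdots a_n$ gives a member of $\mathcal G(u)$. This graph fits the guarded string
$$h(\beta_0)\,a_1\,h(\beta_1)\cdots a_n\,h(\beta_n),$$
since $h(\beta_i)$ is below each of its factors. Let $L$ be the set of these guarded strings. It is regular, since a finite transducer computes the products.

It remains to show that $h(L_0)\le h(L)$. For $\tau\in T$, consider the regular language $D_\tau:=\{\beta\in R^*\mid h(\beta)=\tau\}$. List the distinct symbols of a word in the order of their first occurrence. This shows that $D_\tau$ is covered by finitely many languages $R^*\rho_1R^*\cdots\rho_jR^*$ with $h(\rho_1\cdots\rho_j)=\tau$. Since $h(R^*)=1$, we obtain $h(D_\tau)\le\tau$. Replacing each $\tau$ in $L$ by $D_\tau$ gives a superset of $L_0$. Hence $h(L_0)\le h(L)$.

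**(ii)** Take $T$ and $L$ from (i). The *profile* of $w\in L$ is the function $f\colon T\to T$ that maps $\theta$ to the first guard of $\mathrm{Cyc}^{d+1}(\theta\cdot w)$. There are finitely many profiles. The set $L_f$ of strings in $L$ with profile $f$ is regular, since preimages of regular sets under annotations are regular.

For each non-empty $L_f$, put $\sigma_f:=h(L_f)^\circ$. Then $h(u^\circ)\le h(L)^\circ=\sum_f\sigma_f$.

For every $\theta\in T$, (L5) and Theorem 9(a) give
$$\theta\sigma_f=h(\theta\cdot L_f)^\circ\le h\big(\mathrm{Cyc}^{d+1}(\theta\cdot L_f)\big)^\circ\le f(\theta). \tag{5}$$
For the last step, every string in the saturated set begins with $f(\theta)$. Its value thus has the form $f(\theta)x$, and $(f(\theta)x)^\circ=f(\theta)x^\circ\le f(\theta)$.

Choose $w\in L_f$ and a graph $G\in\mathcal G(u)$ that fits it. We claim that $\sigma_f$ summarizes $G^\circ$. Let $H$, $v$, $k$, and a run from $(p,v)$ to $(q,v)$ be as in Definition 12. Lemma 13(ii) gives $f(\theta_k^H(v))\le e_{pq}$. By (5), we obtain $\sigma_f\,\theta_k^H(v)\le e_{pq}$, as required. ∎

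**Theorem 15.** *Let $s$ be a normal term. If $t$ holds between the ports of every graph in $\mathcal G(s)$, then $h(s)\le h(t)$.*

*Proof.* Take $L$ from Lemma 14(i) for $s$. For each $w\in L$, some $G\in\mathcal G(s)$ fits $w$. By Lemma 8(1), there is a run on $G$ from $\mathrm{in}_t$ at the source to $\mathrm{out}_t$ at the target. By Lemma 13(i), we have $(\mathrm{in}_t,\mathrm{out}_t)\in F(\mathrm{Path}^{d+1}(w))$. Theorem 9(a) and Lemma 7 now give
$$h(s)\le h(L)\le h(\mathrm{Path}^{d+1}(L))\le e_{\mathrm{in}_t\mathrm{out}_t}=h(t).\qquad ∎$$

By (G1), every valid inequation $s\le t$ between normal terms satisfies the hypothesis of Theorem 15. Since $K$ and $h$ were arbitrary, this proves **Theorem 1**, as well as its extensions with top and converse.

## 7 Loop-RKA with Additional Operators

### 7.1 Tests, nominals, and hypotheses

We reduce the remaining cases to Theorem 15.

*Proof of Theorem 2.* Suppose that $r=0\to s\le t$ is valid. Let $K$ satisfy $\mathsf{Ax}_S$, and let $h$ be a valuation with $h(r)=0$. We show that $h(s)\le h(t)$. The case without a hypothesis is obtained by taking $r$ to be $0$.

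Nominals are guards by their first axiom. Tests are guards as well, since
$$b=b(b+\bar b)^\circ\le b^\circ+b\bar b=b^\circ .$$
We may therefore assume that converse is applied only to variables, and complement only to atomic tests.

Below, $b$ and $l$ range over the atomic tests and the nominals of $r$, $s$, and $t$. For each symbol $c$ of the form $b$, $\bar b$, or $l$, take a fresh variable $x_c$ and put $h(x_c):=h(c)$. Let $\hat u$ be $u$ with every such $c$ replaced by $x_c^\circ$. Then $h(\hat u)=h(u)$. Let $A$ be the set of letters over all variables now in use.

**For tests.** Put
$$\alpha:=\prod_b\big(x_b^\circ+x_{\bar b}^\circ\big),\qquad r':=\hat r+\sum_b x_b^\circ x_{\bar b}^\circ,\qquad U:=\Big(\sum_{a\in A}a\Big)^* .$$
Then $h(\alpha)=1$ and $h(r')=0$. Let $s_\alpha$ be $\hat s$ with every letter $a$, other than the $x_c$, replaced by $a\alpha$.

**For nominals.** Put $J:=\big(\sum_l x_l^\circ\top x_l^\circ\big)^*$. Then $h(J)=1$, and $J$ denotes an equivalence relation in every structure. For normal terms, define
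$$a^J:=JaJ,\qquad 0^J:=0,\qquad 1^J:=J,\qquad (u^*)^J:=J(u^J)^*,\qquad (u^\circ)^J:=(u^J)^\circ J,$$
and let $(\cdot)^J$ commute with sums and products. Then $h(u^J)=h(u)$. By induction on $u$, for every graph $G$,
$$(v,v')\in[\![u^J]\!]^G\iff([v],[v'])\in[\![u]\!]^{G/J}, \tag{6}$$
where $G/J$ is the quotient structure.

**Putting it all together.** Define
$$s':=\alpha\,s_\alpha\prod_l(\top\alpha\,x_l^\circ\top)^\circ,\qquad t':=(\hat t+Ur'U)^J .$$
These terms contain neither tests nor nominals, and they use top or converse only if it is in $S$. The axioms give $h(s')=h(s)$ and $h(t')=h(t)$. By Theorem 15, it suffices to show that $t'$ holds between the ports of each $G\in\mathcal G(s')$.

By construction, every vertex of $G$ satisfies $\alpha$, each $x_l^\circ$ holds at some vertex, and all $x_c$-edges are self-loops. Thus, in $N:=G/J$, every vertex satisfies $\alpha$, and each $x_l^\circ$ holds at exactly one vertex. Moreover, $\hat s$ holds between the ports of $N$, by (G1) and preservation under homomorphisms. We distinguish two cases.

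- If $[\![r']\!]^N\ne\emptyset$, then $Ur'U$ holds between the ports of $N$ by (G2).
- Otherwise, interpreting each $c$ by $x_c^\circ$ makes $N$ a structure with tests and nominals in which $r=0$. By validity, $\hat t$ holds between its ports.

In both cases, (6) shows that $t'$ holds between the ports of $G$. ∎

*Proof of Theorem 4(1).* Without top and converse, Theorem 15 holds for every regular algebra satisfying (L1)–(L6). The reduction above does not use the induction rules either. Hence every valid equation holds in all models of the stated equations. ∎

### 7.2 Conjunctive queries

In this subsection, $S=\{\text{top},\text{converse},\text{nominals}\}$. For a tuple $\bar z=z_1,\dots,z_m$ of distinct nominals, let $\exists\bar z.t$ denote the union of the relations $[\![t]\!]$ over all interpretations of $\bar z$.

Consider a union of conjunctive queries whose atoms $u(y,z)$ are given by terms. This includes conjunctive nested two-way regular path queries. We translate query variables as nominals, the atom $u(y,z)$ as $(\top yuz\top)^\circ$, conjunction as composition, and union as sum. After renaming the bound variables apart, a containment becomes an inequation $s\le\exists\bar z.t$ in which $\bar z$ does not occur in $s$.

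A term is *linear* in $\bar z$ if each $z_i$ occurs in it exactly once, and only under composition and graph loop. We add the following rule, in which every $s_j$ is linear in $\bar z$:
$$\frac{s\le\sum_{j=1}^k s_j[1/\bar z]\qquad s_1\le t\quad\cdots\quad s_k\le t}{s\le\exists\bar z.t}\ (\exists)$$
It names intermediate vertices, in the spirit of the pasting rules of hybrid logic [2]. The precise form of Corollary 3 is as follows.

**Theorem 16.** *Suppose that $\bar z$ does not occur in $s$. Then $s\le\exists\bar z.t$ is valid iff it follows by one application of $(\exists)$ from inequations derivable in $\mathsf{Ax}_S$.*

*Proof.* **(Soundness)** Composition and graph loop distribute over arbitrary unions, and $1$ is the union of the relations $\{(v,v)\}$. Hence $s_j[1/\bar z]$ and $\exists\bar z.s_j$ denote the same relation, and the rule is sound.

**(Completeness)** By Theorem 2, it suffices to find valid premises. Push converse to the variables of $s$. Multiply $s$ by $(\top l\top)^\circ$ for each nominal $l$ of $t$ outside $\bar z$. These steps preserve its semantics.

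Let $W(u)$ be the regular language obtained from a term $u$ by reading each subterm $u_0^\circ$ as $\langle u_0\rangle$, with two new bracket symbols. Its words are well bracketed and can be read back as terms, and $[\![u]\!]=\bigcup_{w\in W(u)}[\![w]\!]$. The bracket depth in $W(s)$ is at most the depth $D$ of $s$.

A well-bracketed word $w$ has a canonical structure $N_w$. Its vertices are the gaps of $w$, including the two ends, subject to the following identifications:

- the two sides of a bracket or nominal;
- the gaps at matching brackets;
- the gaps at occurrences of the same nominal.

Variables and their converses give the edges. The term $w$ holds of a pair in a structure iff some homomorphism from $N_w$, preserving the nominals of $w$, sends the ends to that pair. So, if $w$ contains all nominals of $t$, then $w\le t$ is valid iff $t$ holds between the ends of $N_w$.

Let $W'$ consist of the words $w'$ such that $w'\le t$ is valid and $w'$ arises from a word of $W(s)$ by inserting each $z_i$ once. Every $w\in W(s)$ has such an extension, because $\exists\bar z.t$ holds between the ends of $N_w$.

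On words of bracket depth at most $D$, the structure $N_w$ is interpretable in $w$ by fixed monadic second-order formulas. The semantics of $t$ is also monadic second-order definable. Every word language definable in this logic is regular [6], so $W'$ is regular. Fix a deterministic automaton for it.

For states $c,c'$ and $j\le D$, there is a term $u^j_{cc'}$ whose words are exactly the $\bar z$-free well-bracketed words of depth at most $j$ that lead from $c$ to $c'$. This follows from Kleene's theorem by induction on $j$. Delete the transitions for brackets and for $\bar z$. If $j>0$, add a transition from $c$ to $c'$ labelled $(u^{j-1}_{c_1c_2})^\circ$ whenever $\langle$ leads from $c$ to $c_1$ and $\rangle$ leads from $c_2$ to $c'$.

The *frame* of $w'\in W'$ is its subsequence consisting of the $z_i$ and the bracket pairs that enclose some $z_i$. It has at most $m(2D+1)$ symbols, and the factors around these symbols are $\bar z$-free and well bracketed. Replace each such factor by $u^D_{cc'}$, where $c$ and $c'$ are the states before and after it in the accepting run. This gives a term linear in $\bar z$, whose language contains $w'$ and is contained in $W'$.

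Only finitely many terms $s_1,\dots,s_k$ arise in this way, and $\bigcup_jW(s_j)=W'$. Thus each $s_j\le t$ is valid. Since every word of $W(s)$ has an extension in $W'$, the inequation $s\le\sum_js_j[1/\bar z]$ is valid as well. ∎

## 8 No Finite Equational Basis

*Proof of Theorem 4(2).* For a prime $p$, let $C_p$ consist of all subsets of $\mathbb Z_p$ and the additional set $\Omega:=\mathbb Z_p\cup\{\infty\}$. We define its operations as follows.

- Sum is union, $0:=\emptyset$, $1:=\{0\}$, and $\top:=\Omega$. The tests are $\emptyset$ and $\{0\}$.
- The product of two subsets of $\mathbb Z_p$ is their sumset. The product of $\Omega$ and $X$, in either order, is $\emptyset$ if $X=\emptyset$, and $\Omega$ otherwise.
- $X^*:=\{0\}$ if $X\subseteq\{0\}$, and $X^*:=\Omega$ otherwise.
- $X^\circ:=X\cap\{0\}$ and $X^\smile:=-X$, where $-\infty:=\infty$.

These operations are monotone. Since $p$ is prime, the map
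$$X\mapsto\{(i,i+j)\mid i\in\mathbb Z_p,\ j\in X\cap\mathbb Z_p\}$$
is a homomorphism to the relations on $\mathbb Z_p$. It identifies only $\mathbb Z_p$ and $\Omega$. The valid equation
$$x^*=(1+x+\dots+x^{p-1})(x^p)^*$$
fails in $C_p$ at $x=\{1\}$, where its sides are $\Omega$ and $\mathbb Z_p$.

It therefore suffices to prove the following claim. If $n\ge2$ and $p>n^n$, then every valid equation $s=t$ with $\|s\|,\|t\|\le n$ holds in $C_p$. Here $\|u\|$ is the number of symbols in $u$.

Suppose that the equation fails under a valuation $g$. By the homomorphism, we may assume that $g(s)=\mathbb Z_p$ and $g(t)=\Omega$. We keep the values of the tests fixed.

For every term $u$ and every $\xi\in g(u)$, there are at most $\|u\|$ memberships $\eta\in g(x)$, with $x$ a variable, such that $\xi\in g'(u)$ for every valuation $g'$ that retains them. This follows by induction on $u$:

- A variable needs one membership, and a constant or test needs none.
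- Sum, loop, and converse need one element of one argument.
- A product needs one element of each argument. We choose $\infty$ from an argument equal to $\Omega$, if there is one.
- Star needs nothing if $\xi=0$, and otherwise one non-zero element of its argument.

Apply this to $\infty\in g(t)$, and let $g'$ be the least valuation that retains the resulting memberships. Then $g'\le g$ and $g'(t)=\Omega$. Moreover, each $g'(x)$ is $\Omega$ or has at most $n$ elements. By induction, each $g'(u)$ is $\Omega$ or has at most $n^{\|u\|}$ elements.

Since $g'(s)\subseteq g(s)=\mathbb Z_p$, the set $g'(s)$ has at most $n^n<p$ elements. But validity and the homomorphism give $g'(s)=g'(t)\cap\mathbb Z_p=\mathbb Z_p$, a contradiction. ∎
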